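\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,centering]{geometry}
\usepackage{lmodern,amsmath,amssymb,enumitem,hyperref}
\setlist[enumerate]{label={\upshape(\arabic*)},leftmargin=*}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf P}
\newcommand{\A}{\mathbf A}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathsf H}
\newcommand{\fq}{\mathfrak q}
\newcommand{\kbar}{\overline k}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\vol}{vol}
\title[Campana points on quadrics]{Campana points on quadrics with many boundary hyperplanes}
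\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be a smooth quadric of dimension $d$ over a number field. We prove Campana strong approximation for any boundary of weight $m$ made of at most $d+cd/m-m$ hyperplane sections, where $c>0$ is absolute. The previous bound was $d$, and the log Fano range ends at $d+d/(m-1)$. We also treat $d$ hyperplane sections with an arbitrary Galois action.
\end{abstract}

\maketitle

\section{Introduction}

Campana points lie between rational and integral points, and they are expected to be abundant on log Fano pairs. On a smooth quadric of dimension $d$, a boundary of $r$ general hyperplane sections of weight $m$ is log Fano exactly when
\begin{equation}\label{eq:fano}
 r<d+\frac d{m-1}.
\end{equation}

Approximation theorems for Campana points on $\PP^n$ are due to Nakahara and Streeter \cite{NS} and to Wei \cite{WeiP}, who reaches $n+3$ hyperplanes of weight two. For quadrics, Mitankin, Nakahara and Streeter \cite{MNS} settled the case $r=1$. Wei \cite[Theorem~1.1]{Wei} proved Campana strong approximation for $d\ge2$, $r\le d$ and all $m$, that is, up to an anticanonical boundary. Over $\mathbf Q$, the circle method has been used to count Campana points on diagonal hypersurfaces with the coordinate boundary \cite{BY,BB}. For diagonal quadrics this concerns $r=d+2$ and $d\gg m^2$.

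Let $Q=\{q=0\}\subset\PP(V)=\PP^{d+1}_k$ be a smooth quadric of dimension $d\ge2$ over a number field $k$. For distinct hyperplanes $\Pi_i=\{\ell_i=0\}$, $1\le i\le r$, write
\[
 H_i=Q\cap\Pi_i,\qquad D=(H_1+\dots+H_r)_{\rm red},\qquad \Delta_m=\Bigl(1-\frac1m\Bigr)D.
\]

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $m\ge2$, let $\Pi_1,\dots,\Pi_r$ be defined over $k$, and suppose that
\[
 r\le d+\max\Bigl\{0,\ \frac{cd}m-m\Bigr\}.
\]
Then $(Q,\Delta_m)$ satisfies Campana strong approximation.
\end{thm}

No general position is assumed. For $d\ge2m^2/c$ the theorem allows $r-d$ to be as large as $cd/(2m)$, which is the log Fano bound \eqref{eq:fano} up to an absolute factor. Conjecturally this order of magnitude cannot be improved; see Remark~\ref{rmk:final}. For $r>d$, we prove a version in which most of the weights may be arbitrary.

\begin{thm}\label{thm:weights}
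Let $r>d$, let the $\Pi_i$ be defined over $k$, and let $m,m_1,\dots,m_r\ge2$. Let $\rho$ be the rank of $q$ on $\bigcap_{m_i>m}\ker\ell_i$, where the empty intersection is $V$. If $r\le d+c\rho/m-m$, then $(Q,\sum_i(1-1/m_i)H_i)$ satisfies Campana strong approximation.
\end{thm}

If $D$ has simple normal crossings and exactly $N\ge r-d$ weights are at most $m$, then $\rho=N+2-(r-d)$. This gives the following case.

\begin{cor}
Let $D$ consist of $d+e$ hyperplane sections over $k$ with simple normal crossings, where $e\ge1$. If at least $e+m(e+m)/c$ of the weights are at most $m$, then Campana strong approximation holds, whatever the other finite weights are.
\end{cor}

For $d$ hyperplanes permuted by the Galois group, \cite[Remark~5.5]{Wei} leaves one case: $d\ge3$, no $\Pi_i$ is defined over $k$, and $\bigcap H_i$ is a closed point of degree two. Our last result includes it.

\begin{thm}\label{thm:galois}
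Let $d\ge3$, and let $\{\Pi_1,\dots,\Pi_r\}$ be a Galois-stable set of hyperplanes over $\kbar$. Suppose that $r\le d$ or that $\dim\bigcap\Pi_i\ge2$. Then $(Q,\Delta_m)$ satisfies Campana strong approximation for every $m\ge2$.
\end{thm}

Wei's proof uses conics in planes through a line common to all the $\Pi_i$. We keep this construction for Theorem~\ref{thm:galois}, and select the conic by means of a Ch\^atelet surface. When $r>d$ there is usually no common line. We then regard the $\ell_i$ as variables, subject to one quadratic equation and about $r-d$ linear equations, and solve this system in $m$-full numbers by the circle method.

Each linear equation must cost only $O(m)$ variables. The mean value estimate that permits this follows the method by which Chow and Dietmann \cite{CD} obtained a linear bound in Waring's problem; Davidson \cite{Dav} treats that problem over number fields. We prove the form we need and claim no novelty for it. The main new step is Proposition~\ref{prop:quadric}. It handles an arbitrary quadratic form in the presence of any number of linear equations, at an additional cost of $O(m^2)$ variables.

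Section~\ref{sec:prelim} contains preliminaries, and Section~\ref{sec:galois} proves Theorem~\ref{thm:galois}. Section~\ref{sec:sums} estimates exponential sums, which Section~\ref{sec:system} uses to solve the system. Section~\ref{sec:proof} deduces Theorems~\ref{thm:main} and~\ref{thm:weights}.

\section{Campana points and preliminary results}\label{sec:prelim}

\subsection{The approximation problem}

From now on $d\ge3$, so each $H_i$ is geometrically integral. Choose a basis of $V$, and choose the $\ell_i$ so that the Galois group permutes them. For each finite place $v$, extend $\ord_v$ to an algebraic closure of $k_v$ containing $\kbar$. For $x\in Q(k_v)$ in primitive coordinates, put $n_v(H_i,x)=\ord_v\ell_i(x)$. For almost all $v$, define the open set
\[
 \CC_v=\{x\in Q(k_v):\ n_v(H_i,x)=0\text{ or }m_i\le n_v(H_i,x)\le\infty\text{ for each }i\},
\]
where $m_i$ is the weight of $H_i$.

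If the $\Pi_i$ are defined over $k$, these are the local Campana sets of any given model, for almost all $v$. In general, the multiplicity along a $k_v$-irreducible component is a sum of some of the $n_v(H_i,x)$, so $\CC_v$ is contained in the local Campana set of \cite{NS,Wei}. \emph{Campana strong approximation} means that $(Q\setminus D)(k)$ is dense in the restricted product of the $Q(k_v)$ with respect to the local Campana sets. It therefore follows from this property:
\begin{itemize}
\item[(A)] For every sufficiently large finite set $T$ of places and all nonempty open sets $W_v\subset Q(k_v)$, $v\in T$, some point of $(Q\setminus D)(k)$ lies in $W_v$ for $v\in T$ and in $\CC_v$ for $v\notin T$.
\end{itemize}
Property (A) persists when weights are lowered or hyperplanes are removed. In its setting $Q$ has points everywhere locally. Hence the rational points lying in all the $W_v$ are Zariski dense.

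\subsection{Reduction to a rational curve}

The next lemma is a variant of \cite[Lemma~3.1]{Wei}.

\begin{lem}\label{lem:curve}
Let all weights equal $m$, and let $\Lambda$ be a $k$-line in $\bigcap\Pi_i$. Let $R\in(Q\setminus D)(k)$ lie in every $W_v$, with $\Lambda\not\subset T_RQ$. Suppose that for each $v\notin T$ either $R\in\CC_v$ or $(Q\cap\Lambda)(k_v)\ne\varnothing$. Then there is a point as in \textup{(A)}.
\end{lem}

\begin{proof}
The plane $\langle\Lambda,R\rangle$ meets each $\Pi_i$ in $\Lambda$, and meets $Q$ in a conic that is smooth at $R$. Let $C\simeq\PP^1_k$ be its component through $R$. The set $C\cap D=C\cap\Lambda$ lies on every $H_i$. It is a rational point if $C$ is a line, and equals $Q\cap\Lambda$ otherwise.

Enlarge it, if necessary, by a rational point other than $R$ to a set $Z$ of two geometric points. A coordinate $t$ on $C_{\kbar}$ with $Z=\{0,\infty\}$ and $t(R)=1$ is unique up to inversion. Thus $\phi:t\mapsto t^m$ is defined over $k$, and it fixes $R$ and each point of $Z$. Each $\ell_i\circ\phi$ is the $m$th power of a binary form over $\kbar$, so $\phi(C(k_v))\subset\CC_v$ for almost all $v$. By hypothesis, the open sets $\phi^{-1}(W_v)$ for $v\in T$ and $\phi^{-1}(\CC_v)$ for $v\notin T$ are all nonempty. Weak approximation on $C$ finishes the proof.
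\end{proof}

\subsection{Results from the literature}

Let $\OO$ be the ring of integers of $k$ and $g=[k:\mathbf Q]$. Write $\OO[X]$ for the set of integers all of whose conjugates have modulus at most $X^{1/g}$. We use the following results.

\begin{enumerate}[label=\textup{(R\arabic*)}]
\item If $F/k$ is quadratic and $\Phi\in k[s]$ is an irreducible quartic, the surface $N_{F/k}(u)=\Phi(s)$ satisfies the Hasse principle and weak approximation \cite[Theorem~8.11]{CTSSD}.
\item Let $s=\nu(\nu+1)/2$. The system $\sum_{i\le s}(a_i^l-a_{s+i}^l)=0$, $1\le l\le\nu$, has $O(X^{s+\eps})$ solutions in $\OO[X]$ \cite[\S15]{Woo}.
\item Consider a polynomial over $k$ of degree at most $\nu$ whose nonconstant coefficients have denominator $\fq$. Its normalized complete exponential sum is $O(N\fq^{-1/\nu+\eps})$ \cite{Hua}. For a real polynomial $\phi$ of degree at most $\nu$, the integral of $e^{i\phi}$ over a fixed ball is $O(\|\phi\|^{-1/\nu})$, where $\|\phi\|$ is the largest modulus of a nonconstant coefficient \cite[Proposition~2.1]{SW}.
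\item Fix a nonzero ideal $\mathfrak f$ and a neighbourhood $U$ of $1$ in $k\otimes\mathbf R$. For large $P$, the set $P^{1/g}U$ contains $\gg P/\log P$ prime elements congruent to $1$ modulo $\mathfrak f$ \cite{Mit}.
\item Matroids on a finite set $Y$, with rank functions $r_1,\dots,r_s$, have pairwise disjoint bases if $|Y\setminus Y'|\ge\sum_a(r_a(Y)-r_a(Y'))$ for all $Y'\subset Y$ \cite{EF}.
\end{enumerate}

\section{The case of a common line}\label{sec:galois}

We prove (A) under the hypotheses of Theorem~\ref{thm:galois}. The space $V_*=\bigcap\ker\ell_i$ is defined over $k$ and has dimension at least two. Put $E=Q\cap\PP(V_*)$.

If $E(k)\ne\varnothing$, apply Lemma~\ref{lem:curve} with $\Lambda$ through a rational point of $E$ and with $R$ general.

Next let $E(k)=\varnothing$ and $\dim V_*\ge3$. Then $E$ is a smooth quadric of positive dimension, and we may assume $E(k_v)\ne\varnothing$ for $v\notin T$. Choose $R\notin D$ in all the $W_v$ with $\PP(V_*)\not\subset T_RQ$. There are finitely many $v\notin T$ with $R\notin\CC_v$. Weak approximation on the Grassmannian gives a line $\Lambda\subset\PP(V_*)$, not in $T_RQ$, that meets $E$ in two $k_v$-points at each of them. Lemma~\ref{lem:curve} applies again.

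In the remaining case $V_*$ is an anisotropic plane, $r=d$, and the $\ell_i$ are independent. They identify $V_*^\perp$ with the \'etale $k$-algebra $A$ whose homomorphisms to $\kbar$ are the $\ell_i$. After scaling $q$, we have
\[
 Q:\quad N_{F/k}(u)=q_0(t),\qquad u\in F,\ t\in A,
\]
where $F/k$ is a quadratic extension and $q_0$ is nondegenerate. We may assume that all these data have good reduction outside $T$, and that the residue fields there have more than $d+1$ elements. By Lemma~\ref{lem:curve} with $\Lambda=\PP(V_*)$, it suffices to prove the following.

\begin{prop}
There is a rational point $(u,t)$ of $Q$, with $u$ and $t$ invertible, that lies in $W_v$ for $v\in T$ and in $\CC_v$ for each $v\notin T$ inert in $F$.
\end{prop}

\begin{proof}
Choose $(u_v,t_v)\in W_v$ with invertible entries. Apply Chebotarev's theorem to a ray class field of each factor of $A$. This gives $b\in A^\times$ with $t_v\in bA_v^{\times2}$ for $v\in T$, whose divisor outside $T$ is a sum of degree-one primes above distinct places of $k$. Let $T_1$ consist of $T$ and these places.

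Write $N$ for the norm $A\otimes F\to A$, and consider the quartic form $\Phi(z)=q_0(bN(z))$. Call an invertible $z\in A_v\otimes F$ \emph{good at $v$} if $\Phi(z)=N_{F/k}(u)\ne0$ for some $u$ such that $(u,bN(z))$ meets the requirement of the proposition at $v$. This condition is open and invariant under $k_v^\times$.

Good vectors exist at each $v\in T$, because squares are norms. They also exist at the split places outside $T$. At an inert $v\in T_1\setminus T$, write $A_v=k_v\times A'$ and $b=(b_1,b')$, with $b'$ a unit. Since $q_0$ has rank $d\ge3$ modulo $v$, there is a unit $t'\in A'$ such that $q_0(0,t')$ is a unit. Put $t=(b_1^{2m+1},t')$. Both $t/b$ and $q_0(t)$ are norms, as $F$ is unramified at $v$. The resulting point lies in $\CC_v$.

Choose a rational vector $z_0$ that is good at all $v\in T_1$. It is good outside a finite set $T_2$, since units are norms at unramified places. Over $\kbar$ we can write $\Phi=q_1(y_1y_1',\dots,y_dy_d')$, where the $2d$ coordinates are the homomorphisms $A\otimes F\to\kbar$ and $q_1$ is nondegenerate. This form is irreducible: it becomes $q_1$ by a change of variables once the $y_i'$ are inverted, and no $y_i'$ divides it. Since $\Phi(z_0)\ne0$, the polynomial $\Phi(z_0+sz)$ is irreducible in $k[z,s]$.

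Let $Z\subset\PP^{2d-1}$ be the locus where at least two coordinates vanish. It has codimension two and does not contain $z_0$. Hilbert's irreducibility theorem with weak approximation \cite{Eke} gives a rational $z_1$, good at all $v\in T_2$, such that $\Phi(z_0+sz_1)$ is an irreducible quartic and the line $\langle z_0,z_1\rangle$ misses $Z$. Consider
\[
 Y:\ N_{F/k}(u)=\Phi(z_0+sz_1),\qquad Y\to Q,\quad(u,s)\mapsto(u,bN(z_0+sz_1)).
\]
At every place, $z_0+sz_1$ is good for $s=0$ or for large $s$.

For almost all inert $v$, the whole of $Y(k_v)$ maps into $\CC_v$. Indeed, scale $z=z_0+sz_1$ to be primitive. Its reduction is outside $Z$. Frobenius fixes none of the $2d$ coordinates, so none of them vanishes modulo $v$. Thus $bN(z)$ is a unit, and $u$ is integral because its norm is. All multiplicities are therefore zero. Now apply (R1) to $Y$, approximating at $T$ and at the remaining inert places.
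\end{proof}

\section{Exponential sums}\label{sec:sums}

In this section and the next, $P$ is a large parameter. Implied constants may depend on all the fixed data, but not on $P$ or on the frequencies. We write averages as expectations.

\subsection{A bilinear estimate}

Let $\psi$ be the standard character of $\A/k$, where $\A=\A_k$. Absolute values satisfy the product formula, and $\vol(\A/k)=1$. A \emph{box} is a set $\{t\in\A:|t_v|_v\le|b_v|_v\text{ for all }v\}$ with $b$ an idele. We often use the standard fact that a translate of a box of volume $Y$ contains $O(1+Y)$ points of $k$.

Let $\ul X$ be the idele equal to $X^{1/g}$ at the infinite places and to $1$ elsewhere. For $\vartheta\in\A$, put
\[
 \hgt(\vartheta)=\prod_v\max(1,|\vartheta_v|_v),\qquad
 \langle\vartheta\rangle=\{t:|t_v|_v\le1\text{ and }|\vartheta_vt_v|_v\le1\text{ for all }v\}.
\]
The box $\langle\vartheta\rangle$ has volume $\asymp1/\hgt(\vartheta)$. Sets of bounded height are relatively compact, and the Euler product for $\int_\A\hgt^{-3}$ converges. For $\theta\in\A/k$ and $X\ge1$, let $\HH_X(\theta)$ be the least value of $\hgt(\ul X\theta')$ over the lifts $\theta'$ of $\theta$. For fixed $a\in k^\times$, we have
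\begin{equation}\label{eq:level}
 \HH_X(a\theta)\asymp\HH_X(\theta),\qquad
 \int_{\A/k}\HH_X(\theta)^{-3}d\theta\ll X^{-1},\qquad \HH_X(\theta)\ll X^{1/2}.
\end{equation}
The first two statements follow from the definition. For the third, the pigeonhole principle gives $0\ne s\in\OO[O(X^{1/2})]$ and $b\in k$ with $s\theta'-b$ in the box of $\ul X^{-1/2}$. By the product formula, $\hgt(\ul X(\theta'-b/s))=\prod_v\max(|s|_v,|\ul X(s\theta'-b)|_v)\ll X^{1/2}$.

The following is an adelic form of the double large sieve of \cite{BI}.

\begin{lem}\label{lem:sieve}
Let $\xi,\zeta$ be independent random vectors with finitely many values in a fixed compact subset of $\A^t$, and let $\vartheta\in\A^t$. Let $\kappa(\xi)$ be the largest probability that $\xi$ lies in a translate of $\prod_l\langle\vartheta_l\rangle$. Then
\[
 \Bigl|\EE\,\psi\Bigl(\sum_l\vartheta_l\xi_l\zeta_l\Bigr)\Bigr|^2\ll\kappa(\xi)\kappa(\zeta)\prod_l\hgt(\vartheta_l).
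\]
\end{lem}

\begin{proof}
Let $\mathcal K$ be the dilate of $\prod\langle\vartheta_l\rangle$ by a fixed idele. Take this idele so small that the mean $a(\zeta)$ of $\psi(\sum\vartheta_ly_l\zeta_l)$ over $y\in\mathcal K$ always has modulus at least $1/2$. The expectation equals $\int F_1F_2\,dy$, where
\[
 F_1(y)=\Pr(y\in\xi+\mathcal K)/\vol\mathcal K,\qquad
 F_2(y)=\EE\,a(\zeta)^{-1}\psi\Bigl(\sum\vartheta_ly_l\zeta_l\Bigr).
\]
The probability density $F_1$ is supported in a fixed compact set, and $\int F_1^2\le\sup F_1\ll\kappa(\xi)\prod\hgt(\vartheta_l)$. Fix an integrable $\phi\ge0$ that is at least $1$ on this set and has compactly supported Fourier transform. If $\zeta'$ is an independent copy of $\zeta$, then $\int\phi|F_2|^2$ is bounded by a constant times the probability that $(\vartheta_l(\zeta_l-\zeta_l'))_l$ lies in a fixed compact set. This event confines $\zeta-\zeta'$ to $O(1)$ translates of $\prod\langle\vartheta_l\rangle$, so its probability is $O(\kappa(\zeta))$. Apply Cauchy--Schwarz.
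\end{proof}

Given $s\ge1$, write $\xi^*$ for the alternating sum of $2s$ independent copies of $\xi$. For a bilinear form $b$ and functions $a,a'$ bounded by $1$, two applications of H\"older's inequality give
\begin{equation}\label{eq:holder}
 |\EE\,a(\xi)a'(\zeta)\psi(b(\xi,\zeta))|^{4s^2}\le\EE\,\psi(b(\xi^*,\zeta^*)).
\end{equation}

\subsection{A mean value estimate}

Call sets $\mathcal P_1,\dots,\mathcal P_n\subset\OO[O(P)]$ \emph{admissible} if each has $P^{1-o(1)}$ elements, and all their elements generate distinct prime ideals of norm $\asymp P$. Let $y=\pi_1\cdots\pi_n$, with the $\pi_a\in\mathcal P_a$ uniform and independent. Fix $M\ge2$. For an additive character $\chi$ of $\OO$, put $f(\chi)=\EE\,\chi(y^M)$. The character group has Haar measure one and is a quotient of $\A/k$.

As in \cite{CD}, we bound the number of large values on a fibre of $\chi\mapsto w^M\chi$. Here $w$ is a fixed value of $\pi_1\cdots\pi_{n_1}$. Put $f^w(\chi)=\EE[\chi(y^M);(y,w)=1]$, where the semicolon restricts the expectation to an event.

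\begin{lem}\label{lem:fibre}
Let $\nu,n_1$ be integers with $1\le\nu\le M$ and $1\le n_1\le n\nu/(8M)$, and let $0\le u\le n/(200\nu^4)$. Each fibre of $\chi\mapsto w^M\chi$ contains $O(P^{2u+\eps})$ characters with $|f^w(\chi)|\ge P^{-u}/2$.
\end{lem}

\begin{proof}
Put $X=P^n$, $Z=X^{3/8}$ and $\omega=w^{\lceil M/\nu\rceil}$. Then $\omega\in\OO[O(X^{1/4})]$ and $w^M\mid\omega^\nu$. Define
\[
 Y=Y_0+\omega ab+\sum_{(\omega',\pi)}\omega't_{\omega',\pi}.
\]
The sum is over the $O(1)$ pairs in which $\pi$ is one of the prime factors of $w$, and $\omega'$ is a product of these factors with $w\mid\omega'\mid w^M$ and $N(\omega'\pi)\le X$. The variables are independent and uniform: $a,b$ on $\OO[Z]$, each $t_{\omega',\pi}$ on a full residue system modulo $\pi$ in $\OO[O(P)]$, and $Y_0$ on the elements of $\OO[CX]$ prime to $w$.

The difference $Y-Y_0$ is a multiple of $w$ in $\OO[O(X)]$. Thus, for a large constant $C$, the variable $Y$ takes each value of $y$ prime to $w$ with probability $\gg1/X$. Moreover, $Y^M$ lies in any given class modulo $w$ with probability $O(1/Nw)$.

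Let $\gamma$ be a character of $\OO/w^M$ that is nontrivial on $w\OO$. We claim that
\begin{equation}\label{eq:gram}
 \EE\,\gamma(Y^M)\ll X^{-1/(65\nu^4)}.
\end{equation}
The conductor $\fq$ of $\gamma$ is divisible by some $\pi^2$. If $N\fq\le X^{1/2}$, take $\omega'=\operatorname{lcm}(\fq,w)/\pi$ and write $Y=Y'+\omega't_{\omega',\pi}$. Since $\fq\mid\omega'^2$, we have $\gamma((Y'+\omega't)^M)=\gamma(Y'^M)\gamma(MY'^{M-1}\omega't)$. The last factor is a nontrivial character of $t$ modulo $\pi$, so the mean is zero.

If $N\fq>X^{1/2}$, fix $Y'=Y-\omega ab$. By the binomial theorem,
\[
 \gamma(Y^M)=\gamma(Y'^M)\prod_{l=1}^\nu\gamma_l(a^lb^l),
\]
where $\gamma_l$ has conductor $\fq_l=\fq/(\fq,\omega^l)$. The norms $N\fq_l$ decrease to $1$ by factors $O(X^{1/4})$. Hence $X^{1/8}\ll N\fq_e\le Z$ for some $e\ge1$. Write $\gamma_l(t)=\psi(\theta_lt)$ and $\vartheta_l=\ul Z^{2l}\theta_l$. Take $\theta_e$ supported at the primes dividing $w$, so that $\hgt(\vartheta_e)=N\fq_e$. By \eqref{eq:level}, we can arrange that $\hgt(\vartheta_l)\ll Z^l$ for the other $l$ as well.

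Let $s=\nu(\nu+1)/2\le\nu^2$, $\xi=(a^l/\ul Z^l)_l$ and $\zeta=(b^l/\ul Z^l)_l$. By (R2), each value of $\xi^*$ has probability $O(Z^{-s+\eps})$. Thus $\kappa(\xi^*)\ll Z^\eps\prod\hgt(\vartheta_l)^{-1}$, and likewise for $\zeta^*$. By \eqref{eq:holder} and Lemma~\ref{lem:sieve}, the $8s^2$th power of the mean over $a,b$ is $O(X^{-1/8+\eps})$. This proves \eqref{eq:gram}.

Now let $\chi_0\gamma_1,\dots,\chi_0\gamma_R$ be the characters to be counted. For suitable $c_i$ of modulus one, Cauchy--Schwarz gives
\[
 R^2P^{-2u}\ll P^\eps\,\EE\Bigl|\sum_ic_i\gamma_i(Y^M)\Bigr|^2\ll P^\eps\bigl(R+R^2X^{-1/(65\nu^4)}\bigr).
\]
Here the pairs $\gamma_i,\gamma_{i'}$ that agree on $w\OO$ contribute $O(R)$ by Parseval's identity modulo $w$, and \eqref{eq:gram} covers the other pairs. The bound on $u$ lets us absorb the last term.
\end{proof}

\begin{prop}\label{prop:mean}
We have $\int|f(\chi)|^{12000M}d\chi\ll P^{-Mn+n/(8M)+24000M^2}$.
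\end{prop}

\begin{proof}
Write $n_0$ for the given number of sets. Put $u_0=n_0/(10^5M^2)+M$ and
\[
 G(n,U)=4000MU\bigl(3-\min(1,U/n)^{1/4}\bigr).
\]
This function is continuous and nondecreasing in $n$, and its slope in $U$ exceeds $M+1$. We show by induction on $n$ that, for every subfamily of $n$ sets and every $u\ge0$,
\begin{equation}\label{eq:large}
 \vol\{|f|\ge P^{-u}\}\ll P^{-Mn+G(n,U)+\eps},\qquad U=u+u_0.
\end{equation}
This is trivial if $n\le8000U$. Otherwise $t=n/U$ lies in $(8000,10^5M^2]$. Set
\[
 \nu=\min(M,\lfloor t^{1/4}/4\rfloor),\qquad n_1=\lfloor n\nu/(8M)\rfloor.
\]
Then $\nu\ge t^{1/4}/18$ and $n\nu/(16M)\le n_1\le n/8$. Also $u\le n/(256\nu^4)$, so Lemma~\ref{lem:fibre} applies.

For $J\subset\{1,\dots,n_1\}$, let $f_J$ be the mean formed with the sets indexed by $J$ omitted. Let $w_J$ be the part of $w$ indexed by $J$. By inclusion and exclusion,
\[
 f^w(\chi)=\sum_J(-1)^{|J|}f_J(w_J^M\chi)\prod_{a\in J}|\mathcal P_a|^{-1}.
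\]
First consider the $\chi$ for which a term with $J\ne\varnothing$ has modulus at least $2^{-n_1-1}P^{-u}$ for some $w_J$. For large $P$ this forces $|J|\le u$. There are $O(P^{|J|})$ choices of $w_J$. By induction, for each $J$ these $\chi$ have measure
\[
 \ll P^{|J|-M(n-|J|)+G(n-|J|,U-|J|)+\eps}\le P^{-Mn+G(n,U)+\eps}.
\]

Any other $\chi$ with $|f(\chi)|\ge P^{-u}$ satisfies $|f^w(\chi)|\ge P^{-u}/2$ for all $w$. Put $f'=f_{\{1,\dots,n_1\}}$. Since $f(\chi)=\EE_wf'(w^M\chi)$, we also have $|f'(w^M\chi)|\ge P^{-u}/2$ for a proportion at least $P^{-u}/2$ of the $w$. Multiplication by $w^M$ preserves measure, and its fibres have $\asymp P^{Mn_1}$ elements. Apply Lemma~\ref{lem:fibre} and the induction hypothesis for each $w$, and average over $w$. The measure of these $\chi$ is then $O(P^{3u-Mn+G(n-n_1,U)+\eps})$. Finally,
\[
 G(n,U)-G(n-n_1,U)\ge1000Mn_1t^{-5/4}\ge\frac{1000}{16\cdot18}U\ge3u.
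\]
This proves \eqref{eq:large}.

We have $G(n_0,U)\le12000Mu+n_0/(8M)+12000M^2$. Sum over the sets $P^{-u}\le|f|\le P^{1-u}$ for $u=1,\dots,n_0$. The set where $|f|<P^{-n_0}$ is negligible.
\end{proof}

\subsection{A random $m$-full number}\label{sub:random}

Fix $m\ge2$ and put
\begin{equation}\label{eq:K}
 \sigma=\frac1{40(12000m)^2},\qquad K=12000m+\frac1{\sigma m}.
\end{equation}
Then $K$ is an even integer, $K\le6\cdot10^9m$ and $K^2\ge3/\sigma$.

Let $T$ be a finite set of places containing the infinite ones. For $l=1,2$, let $\Omega_l=\prod_v\Omega_{l,v}$. Here $\Omega_{l,v}$ is a closed ball of positive radius not containing $0$ if $v\in T$, and is $\OO_v$ otherwise. Choose an integer $\tau$ large in terms of $m$, put $h_0=8\tau g$, and let $h$ be any integer that is large enough in terms of $h_0$ and $m$. By (R4) and a diagonal argument, there are admissible sets $\mathcal P_1,\dots,\mathcal P_h$ on which $\pi/\ul P\to1$ uniformly in $\A$ as $P\to\infty$. Take $z_l\in k\cap\ul P^{h_0}\Omega_l$ and $\pi_a\in\mathcal P_a$ uniformly and independently, and set
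\begin{equation}\label{eq:x}
 x=z_1^{m+1}z_2^m\pi_1^m\cdots\pi_h^m,\qquad B=P^{(2m+1)h_0+mh}.
\end{equation}
Thus $x$ is nonzero and \emph{$m$-full outside $T$}: its valuations there are zero or at least $m$. A tilde denotes division by the nominal size. For example, $\tilde x=x/\ul B$ and $\tilde z_l=z_l/\ul P^{h_0}$. As $P\to\infty$, the variable $\tilde z_l$ equidistributes in $\Omega_l$.

\begin{prop}\label{prop:sums}
Put $S(\alpha,\theta)=\EE\,\psi(\alpha x^2+\theta x)$. Uniformly in $\alpha,\theta\in\A/k$:
\begin{enumerate}
\item $S(\alpha,\theta)\ll\HH_{B^2}(\alpha)^{-\sigma}$ and $S(0,\theta)\ll\HH_B(\theta)^{-\sigma}$;
\item $\int_{\A/k}|S(\alpha,\theta)|^Kd\theta\ll B^{-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Write the phase as $\vartheta_2\tilde x^2+\vartheta_1\tilde x$, where $\hgt(\vartheta_2)=\HH_{B^2}(\alpha)$ and $\hgt(\vartheta_1)=\HH_B(\theta)$. In each case below we select $e\in\{1,2\}$. We put $\HH=\hgt(\vartheta_e)$ and let $\fq$ be the denominator of $\vartheta_e$ outside $T$.

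An ideal $\mathfrak a$ prime to $T$ divides $y=z_1z_2\pi_1\cdots\pi_h$ with probability $O(N\mathfrak a^{-1+\eps})$. This holds for each factor, and hence for the product by the divisor bound. So, outside an event of probability $O(\HH^{-1/(100m)})$, we have $N(y,\fq)\le\HH^{1/(60m)}$. We discard that event. If $w$ is a product of some of the $h+2$ factors in \eqref{eq:x}, then $w^e\mid y^{3m}$ outside $T$, and therefore
\begin{equation}\label{eq:gcd}
 \HH^{19/20}\ll\hgt(\vartheta_e\tilde w^e)\ll\HH.
\end{equation}

\emph{Small heights.} Suppose that both heights are at most $P^{2\tau}$, and let $\HH$ be the larger. Use the preceding paragraph with $z_2$ omitted, and fix $w=x/z_2^m$. As a function of $\tilde z_2$, the summand is periodic at the finite places modulo an integer $O(\HH^2)$. At the infinite places it has Lipschitz constant $O(\HH)$. Its mean thus differs from its mean over $\Omega_2$ by $O(\HH^3P^{-h_0/g})=O(\HH^{-1})$. The mean over $\Omega_2$ is a product of archimedean integrals and a complete sum. By (R3) it is $O(\hgt(\vartheta_e\tilde w^e)^{-1/(4m)})$. Hence
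\begin{equation}\label{eq:strong}
 S(\alpha,\theta)\ll\HH^{-1/(100m)}.
\end{equation}

In the other cases we condition on $z_1,z_2$, on the set $J$ of indices with $\pi_a\mid\fq$, and on those $\pi_a$. These data determine $(y,\fq)$. Since $\HH\ll B$ and $h$ is large, $|J|\le h/50$. The remaining primes are independent and uniform on admissible sets, obtained by deleting $O(1)$ elements.

\emph{Large heights.} Take $e=2$ if $\hgt(\vartheta_2)>P^\tau$. Otherwise we may assume $\hgt(\vartheta_1)>P^{2\tau}$, and we take $e=1$. Let $n$ be maximal with $P^{emn}\le\HH^{9/10}$, and put $X=P^{mn}$. As $\HH\ll B^{e/2}$, we have $n\le0.46h$. Choose two disjoint sets of $n$ indices outside $J$, and fix all the other primes. Then $x=wx'x''$, where $x',x''$ are the $m$th powers of independent products of $n$ primes.

The phase is $\sum_l\vartheta_l'\tilde x'^l\tilde x''^l$, with $\vartheta_l'=\vartheta_l\tilde w^l$. We may assume $\hgt(\vartheta'_{3-e})\ll\HH^{1/2}$. This is automatic if $e=1$. If $e=2$, change the lift of $\theta w$, using \eqref{eq:level}, so that $\hgt(\vartheta_1')\ll X$.

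Take $s=12000m$ and $\xi=(\tilde x',\tilde x'^2)$. By \eqref{eq:gcd}, a translate of $\langle\vartheta_e'\rangle$ contains $O(1)$ values of $\xi_e^*$. Proposition~\ref{prop:mean} with $M=em$ bounds the probability of each value. It gives $\kappa(\xi^*)\ll X^{-31e/32}P^{O_m(1)}$, and the same holds for $x''$. By \eqref{eq:holder} and Lemma~\ref{lem:sieve}, the $8s^2$th power of the conditional mean is
\[
 \ll\HH^{3/2-2\cdot\frac9{10}\cdot\frac{31}{32}}P^{O_m(1)}\ll\HH^{-1/5},
\]
by the choice of $\tau$. Thus $S(\alpha,\theta)\ll\HH^{-\sigma}$. Together with \eqref{eq:strong}, this proves (1).

\emph{Intermediate heights.} We show that \eqref{eq:strong} also holds when $\alpha=0$, $e=1$ and $P^{2\tau}<\HH\le B^{1/(4m)}$. Decompose $x$ as before, but with $n$ minimal such that $P^n\ge\HH$; then $n\le h/3$. Write $x'=\varpi^m$. The adele $\tilde\varpi$ is close to $1$ at the infinite places, and is a unit at each finite place where $\vartheta_1'$ is not integral. Confining $\tilde\varpi^m$ to a translate of $\langle\vartheta_1'\rangle$ therefore confines $\tilde\varpi$ to $O(\HH^\eps)$ translates. Each contains $O(P^n/\hgt(\vartheta_1'))$ values, so $\kappa(\tilde x')\ll\HH^\eps/\hgt(\vartheta_1')$. Lemma~\ref{lem:sieve} and \eqref{eq:gcd} bound the conditional mean by $O(\HH^{-1/4})$, which suffices.

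\emph{Proof of \textup{(2)}.} Since $K$ is even, orthogonality shows that the integral is largest for $\alpha=0$. By \eqref{eq:strong} and \eqref{eq:level}, the range $\HH_B(\theta)\le B^{1/(4m)}$ contributes $O(B^{-1})$. Elsewhere (1) gives $|S(0,\theta)|^{1/(\sigma m)}\ll P^{-h/(4m)}$. Finally, Jensen's inequality in $z_1,z_2$ and Proposition~\ref{prop:mean} give
\[
 \int|S(0,\theta)|^{12000m}d\theta\ll P^{-mh+h/(8m)+24000m^2}\le B^{-1}P^{h/(4m)}.\qedhere
\]
\end{proof}

\section{A quadratic equation with linear equations}\label{sec:system}

In this section $q$ is any quadratic form over $k$ in $x_0,\dots,x_n$. Let $L=\sum_{i=0}^nx_i\lambda_i$ with $\lambda_i\in k^j$ and $j\ge0$, and put $F=(q,L)$. Bases among the $\lambda_i$ are regarded as sets of indices, and $K$ is as in \eqref{eq:K}.

\begin{thm}\label{thm:system}
Suppose that $\lambda_1,\dots,\lambda_n$ contain $4K$ disjoint bases of $k^j$, and that
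\[
 \rk q(0,x_1,\dots,x_n)\ge36Kj+600K^2.
\]
Let $T$ be a finite set of places containing the infinite ones. For every place $v$, let $a_v\in(k_v^\times)^n$ be a nonsingular zero of $F(1,\cdot)$, with unit coordinates if $v\notin T$. Let $M\ge1$. Then there are a prime number $p$ and $x\in(k^\times)^n$ with $F(p^M,x)=0$ such that:
\begin{enumerate}
\item outside $T$, each $x_i$ is $m$-full and prime to $p$;
\item $x/p^M$ is as close as we wish to $a_v$ for $v\in T$.
\end{enumerate}
\end{thm}

Let $x_1,\dots,x_n$ be independent variables of the form \eqref{eq:x}, with the same $h_0,h,P$. For $x_i$ and $v\in T$, take $\Omega_{1,v}$ and $\Omega_{2,v}$ to be small balls centred at $a_{v,i}$ and $a_{v,i}^{-1}$. Let $S_i$ be the exponential sum of $x_i$. Let $p\to\infty$ through primes tending to $1$ in $\widehat{\mathbf Z}$. Put $x_0=p^M$ and define $P$ by $B=p^{Mg}$. Then $\tilde x_0\to1$ in $\A$.

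Every prime ideal dividing some $x_i$, $i\ge1$, has norm $O(P^{h_0})$, which is $o(p)$ if $h$ is large. Thus (1) and (2) hold for large $p$. It remains to prove that $\Pr(F(x_0,x)=0)>0$.

\subsection{The linear equations}

\begin{lem}\label{lem:bases}
Let $\phi_i:\A/k\to[0,1]$ satisfy $\int\phi_i^K\ll B^{-1}$. Suppose that vectors $\mu_i\in k^t$ admit a family of $N\ge1$ bases in which each index occurs at most $N/K$ times. Then
\[
 \int_{(\A/k)^t}\prod_i\phi_i(\beta\cdot\mu_i)\,d\beta\ll B^{-t}.
\]
In particular, $\sum x_i\mu_i$ takes each value with probability $O(B^{-t})$.
\end{lem}

\begin{proof}
The integrand is at most $\prod_I\prod_{i\in I}\phi_i(\beta\cdot\mu_i)^{K/N}$, where $I$ runs through the family. Apply H\"older's inequality, noting that each $I$ defines a measure-preserving automorphism of $(\A/k)^t$. The last assertion follows from orthogonality and Proposition~\ref{prop:sums}(2).
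\end{proof}

\subsection{The quadratic equation}

Let $G$ be the symmetric matrix of $q(0,\cdot)$. For $Y\subset\{1,\dots,n\}$, let $x_Y$ be the vector whose coordinates outside $Y$, including $x_0$, are set to zero. Let $j(Y)$ be the rank of $(\lambda_i)_{i\in Y}$. Fix $\alpha\in\A/k$, write $\HH=\HH_{B^2}(\alpha)$, and put
\[
 \Sigma(Y)=\sup_{\gamma\in\A^n,\ \nu\in k^j}\bigl|\EE[\psi(\alpha q(x_Y)+\gamma\cdot x_Y);\,Lx_Y=\nu]\bigr|.
\]

\begin{prop}\label{prop:quadric}
We have $\Sigma(\{1,\dots,n\})\ll B^{-j}\HH^{-3}$.
\end{prop}

We distinguish cases by the rank of the off-diagonal blocks of $G$, as is done for prime variables in \cite{Zhao}. The use of disjoint bases for diagonal systems goes back at least to \cite{LPW}.

\begin{lem}\label{lem:off}
Let $Y=X\sqcup Z$ and $j_1=j(Y)$, and let $s,\eta$ be positive integers with $s\eta\ge K$. Assume that:
\begin{enumerate}
\item each of $X$ and $Z$ contains $2K$ disjoint bases of the span of $(\lambda_i)_{i\in Y}$;
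\item the vectors $(\lambda_i,G_{iZ})$, $i\in X$, contain $\eta$ disjoint bases of their span, and the same holds with $X$ and $Z$ exchanged;
\item $\rk G_{XZ}\ge2j_1+24s^2$.
\end{enumerate}
Then $\Sigma(Y)\ll B^{-j_1}\HH^{-3}$.
\end{lem}

\begin{proof}
Condition on $Lx_X=\mu$ and $Lx_Z=\nu-\mu$. There are $O(B^{j_1})$ possible $\mu$. Write the probabilities of the two events as $\delta B^{-j_1}$ and $\delta'B^{-j_1}$. By Lemma~\ref{lem:bases}, $\delta,\delta'\ll1$. Under the conditioning, $x_X$ and $x_Z$ remain independent. Let $E_\mu$ be the conditional mean. By \eqref{eq:holder},
\[
 |E_\mu|^{4s^2}\le\EE\,\psi(2\alpha\,U^{\mathsf t}G_{XZ}U'),
\]
where $U,U'$ are alternating sums of $2s$ conditioned copies of $x_X,x_Z$. Both lie in $\ker L$. On the two kernels, the bilinear form $2G_{XZ}$ has rank $\rho'\ge24s^2$. Write it as $\sum_{l\le\rho'}\xi_l(U)\zeta_l(U')$.

Let $L^+=(L,G_{ZX})$ on $k^X$, and let $j^+$ be its rank. On $2s$ copies $x^{(1)},\dots,x^{(2s)}$ of $x_X$, consider the linear map
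\[
 \Bigl(L^+\sum_a(-1)^ax^{(a)},\ Lx^{(2)},\dots,Lx^{(2s)}\Bigr).
\]
Choose one copy and one of the $\eta$ bases from (2) in it. Choose also one of the $2K$ bases from (1), and use it in every other copy. The map is injective on the chosen coordinates. Indeed, a vector in the kernel has $Lx^{(a)}=0$ for all $a$. It therefore vanishes in the other copies, and then in the chosen one. So these coordinates form a basis, and the map has rank $j^++(2s-1)j_1$. Each coordinate occurs in a proportion at most $1/(2s\eta)+1/(2K)\le1/K$ of the choices.

Apply Lemma~\ref{lem:bases} to unconditioned copies and divide by $(\delta B^{-j_1})^{2s}$. We find that each value of $L^+U$ has probability $O(\delta^{-2s}B^{j_1-j^+})$. Now $L^+U$ lies in a space of dimension $j^+-j_1$, on which the $\xi_l$ are independent linear forms. Hence each value of $\xi=(\xi_l(U))_l$ has probability $O(\delta^{-2s}B^{-\rho'})$.

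In Lemma~\ref{lem:sieve}, take every $\vartheta_l$ equal to $\ul B^2$ times a lift of $\alpha$ attaining $\HH$. Since $\HH\ll B$, we get $\kappa(\xi/\ul B)\ll\delta^{-2s}\HH^{-\rho'}$, and similarly for $\zeta$. Thus
\[
 |E_\mu|^{8s^2}\ll(\delta\delta')^{-2s}\HH^{-24s^2}.
\]
It follows that $\delta\delta'B^{-2j_1}|E_\mu|\ll B^{-2j_1}\HH^{-3}$. Sum over $\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quadric}]
Let $Y_0$ be the complement of the $4K$ given bases. Choose disjoint $X_0,Z_0\subset Y_0$ of maximal common size $t_0$ such that $G_{X_0Z_0}$ is invertible. If $t_0\ge2j+24K^2$, extend $X_0,Z_0$ to a partition of all the indices, with $2K$ of the bases on each side. Lemma~\ref{lem:off} then applies with $s=K$ and $\eta=1$.

Assume now that $t_0<2j+24K^2$, and put $Y_1=Y_0\setminus(X_0\cup Z_0)$. For distinct $i,i'\in Y_1$, the minor with rows $X_0\cup\{i\}$ and columns $Z_0\cup\{i'\}$ vanishes. Therefore
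\[
 G_{Y_1Y_1}=N+\operatorname{diag}(d_i),\qquad N=G_{Y_1Z_0}G_{X_0Z_0}^{-1}G_{X_0Y_1},
\]
for some $d_i\in k$. The matrix $N$ is symmetric of rank at most $t_0$. For $Y\subset Y_1$, let $t(Y)$ be the rank of the vectors $(\lambda_i,N_{iY})$, $i\in Y$. Then $t(Y)<3j+24K^2$.

For $a\ge0$, let $s_a$ be the largest positive integer with $3j+24s_a^2\le a$, or $1$ if there is none. Put $\eta_a=\lceil K/s_a\rceil$ and $\phi(t)=2\sum_{a=1}^t\eta_a$. The $\eta_a$ are nonincreasing, and
\[
 \phi(t(Y_1))\le2K(3j+96)+2\sum_{s=2}^{K-1}24(2s+1)\frac{2K}s\le6Kj+240K^2.
\]
Choose $Y\subset Y_1$ maximizing $|Y|-4Kj(Y)-\phi(t(Y))$, and put $t=t(Y)$. Comparison with $Y_1$ gives $|Y_1\setminus Y|\le10Kj+240K^2$, and hence
\begin{equation}\label{eq:omitted}
 n-|Y|\le15Kj+288K^2.
\end{equation}
Comparison with a subset $Y'\subset Y$ gives
\[
 |Y\setminus Y'|\ge4K(j(Y)-j(Y'))+2\eta_t(t-t(Y')).
\]
Put $\lambda_i^+=(\lambda_i,N_{iY})$. The rank of $(\lambda_i^+)_{i\in Y'}$ is at least $t(Y')$. So, by (R5), $Y$ contains $4K$ bases for $(\lambda_i)_{i\in Y}$ and $2\eta_t$ bases for $(\lambda_i^+)_{i\in Y}$, all disjoint.

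It suffices to prove that $\Sigma(Y)\ll B^{-j(Y)}\HH^{-3}$. To see this, fix the variables outside $Y$, which only changes $\gamma$ and $\nu$. The equation $Lx=\nu$ prescribes $\sum_{i\notin Y}x_i\lambda_i$ modulo the span of $(\lambda_i)_{i\in Y}$. The original bases lie outside $Y$, so this has probability $O(B^{j(Y)-j})$ by Lemma~\ref{lem:bases}.

Suppose that $t\ge3j+24$. Partition $Y=X\sqcup Z$ with half of the bases of each kind on each side. The rows indexed by $X$ span the rows of $N_{YY}$, and the columns indexed by $Z$ span its columns. Hence
\[
 \rk G_{XZ}=\rk N_{YY}\ge t-j\ge2j+24s_t^2.
\]
Lemma~\ref{lem:off} applies with $s=s_t$ and $\eta=\eta_t$.

Finally, suppose that $t<3j+24$, so that $\eta_t=K$. Reserve $K$ disjoint bases for the $\lambda_i^+$. By \eqref{eq:omitted}, the number of other $i\in Y$ with $d_i\ne0$ is at least
\[
 \rk G-2(15Kj+288K^2)-(K+1)t\ge K^2\ge3/\sigma.
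\]
Split the expectation according to the value of $\sum_{i\in Y}x_i\lambda_i^+$, which determines $x_Y^{\mathsf t}Nx_Y$. There are $O(B^{t-j(Y)})$ values compatible with $Lx_Y=\nu$. Identify the span of the $\lambda_i^+$ with $k^t$. Each value contributes at most
\[
 \int_{(\A/k)^t}\prod_{i\in Y}|S_i(d_i\alpha,\gamma_i+\beta\cdot\lambda_i^+)|\,d\beta\ll B^{-t}\HH^{-3}.
\]
Here we used Proposition~\ref{prop:sums}(2) and Lemma~\ref{lem:bases} on the reserved indices, and Proposition~\ref{prop:sums}(1) on the other indices with $d_i\ne0$.
\end{proof}

\subsection{The limiting density}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
For $\nu=(\nu_0,\nu')\in k\times k^j$, put
\[
 \mathcal R(\nu)=B^{j+2}\Pr(F(x_0,x)=\nu),\qquad\tilde\nu=(\nu_0/\ul B^2,\nu'/\ul B),
\]
and write $\tilde F=(\tilde q,\tilde L)=F(\tilde x_0,\tilde x)$. A \emph{kernel} is a continuous probability density $\omega$ on a power of $\A$ whose Fourier transform has compact support and values in $[0,1]$. There are kernels with $\hat\omega$ arbitrarily close to $1$ on any given compact set: use Fej\'er kernels at infinity and small open subgroups at the finite places.

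Let $\eps>0$. We claim that, for a kernel $\omega_0$ on $\A$ with $\hat\omega_0$ close enough to $1$, and then a kernel $\omega_1$ on $\A^j$ with $\hat\omega_1$ close enough to $1$, the product $\omega=\omega_0\otimes\omega_1$ satisfies
\begin{equation}\label{eq:smooth}
 \limsup_{p\to\infty}\ \sup_\nu\,\bigl|\mathcal R(\nu)-\EE\,\omega(\tilde F-\tilde\nu)\bigr|\le\eps.
\end{equation}
For large $p$, the supports of $\hat\omega_0(\ul B^2\alpha)$ and $\hat\omega_1(\ul B\beta)$ inject into $\A/k$ and $(\A/k)^j$. These functions thus descend to functions $\chi_0,\chi_1$ with values in $[0,1]$. Fourier inversion and Proposition~\ref{prop:quadric} give
\[
 \mathcal R(\nu)-B^j\EE[\omega_0(\tilde q-\tilde\nu_0);L=\nu']
 \ll B^2\int_{\A/k}(1-\chi_0)\HH_{B^2}^{-3}\le\int_\A(1-\hat\omega_0)\hgt^{-3}.
\]
The right side can be made arbitrarily small. Fix $\omega_0$ accordingly.

For a continuous function $\phi$ of $(\tilde x_0,\tilde x)$, which ranges in a fixed compact set, put
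\[
 \mathcal E(\phi)=B^j\EE[\phi;L=\nu']-\EE[\phi\,\omega_1(\tilde L-\tilde\nu')].
\]
Both terms are positive functionals. For large $p$, Lemma~\ref{lem:bases} shows that their masses are $O(1)$, with a constant independent of $\omega_1$. We need $\mathcal E(\phi)$ to be small for the bounded equicontinuous family $\phi=\omega_0(\tilde q-\tilde\nu_0)$. By Arzel\`a--Ascoli and Stone--Weierstrass, it suffices to treat a fixed character $\phi=\psi(\sum\gamma_i\tilde x_i)$. In that case
\[
 |\mathcal E(\phi)|\le B^j\int(1-\chi_1(\beta))\prod_{i=1}^n|S_i(0,\gamma_i/\ul B+\beta\cdot\lambda_i)|\,d\beta.
\]
Fix one basis $I$ and a number $C$. If $\HH_B(\gamma_i/\ul B+\beta\cdot\lambda_i)\le C$ for all $i\in I$, then $\beta$ has a lift with $\ul B\beta$ in a compact set independent of $p$. We may take $1-\hat\omega_1\le C^{-\sigma}$ on that set. For all other $\beta$, some factor with $i\in I$ is $O(C^{-\sigma})$. Lemma~\ref{lem:bases}, applied to $K$ further bases, gives $\mathcal E(\phi)\ll C^{-\sigma}$. This proves \eqref{eq:smooth}.

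As $p\to\infty$, the law of $\tilde F$ converges to a product measure $\mathfrak m=\prod_v\mathfrak m_v$ on $\A^{j+1}$. Here $\mathfrak m_v$ is the image of normalized Haar measure on a product of balls under
\begin{equation}\label{eq:local}
 (z_{1,i},z_{2,i})_i\longmapsto F\bigl(1,(z_{1,i}^{m+1}z_{2,i}^m)_i\bigr).
\end{equation}
Thus $\EE\,\omega(\tilde F-y)$ tends to $\mathfrak s_\omega(y)=\int\omega(\cdot-y)\,d\mathfrak m$, uniformly in $y$. Every $y\in\A^{j+1}$ is a limit of points $\tilde\nu$ as $p\to\infty$. Take kernels satisfying \eqref{eq:smooth} with $\eps\to0$ and $\hat\omega\to1$. By \eqref{eq:smooth}, the functions $\mathfrak s_\omega$ are uniformly Cauchy. Their limit $\mathfrak s$ is a continuous density for $\mathfrak m$, and $\mathcal R(0)\to\mathfrak s(0)$.

It remains to show that $\mathfrak s(0)>0$. Since $\mathfrak s$ is continuous and nonzero, it has a positive lower bound on some open set $U\times\prod_{v\notin T'}\OO_v^{j+1}$ with $T'$ finite. Hence $\prod_{v\notin T'}\mathfrak m_v$ dominates a positive multiple of Haar measure on $\prod_{v\notin T'}\OO_v^{j+1}$. For $v\in T'$, the map \eqref{eq:local} vanishes and is a submersion at the interior point $(a_{v,i},a_{v,i}^{-1})_i$. So $\mathfrak m_v$ dominates a positive multiple of Haar measure near $0$. The same is then true of $\mathfrak m$, and $\mathfrak s(0)>0$.
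\end{proof}

\section{Reduction to a linear section}\label{sec:proof}

As in \cite[Section~5]{Wei}, we restrict to the span of a boundary stratum and a rational point. On this span, all the hyperplanes containing the stratum coincide.

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Take $c=10^{-23}$, and put $e=r-d$ and $M=\max(m,m_1,\dots,m_r)$. The hypothesis says that $\rho\ge m(e+m)/c$. Since $K\le6\cdot10^9m$, it implies $d\ge3$ and
\begin{equation}\label{eq:rho}
 \rho\ge44Ke+601K^2.
\end{equation}
We prove (A). If $\dim\bigcap\ker\ell_i\ge3$, it follows from Section~\ref{sec:galois} with weight $M$. Otherwise, add at most two hyperplanes of weight $m$ so that the $\ell_i$ span the dual of $V$. They then identify $V$ with a space $\{\sum x_i\lambda_i=0\}$, where $\lambda_i\in k^{j_0}$ and $j_0\le e$.

Let $A_0$ be the set of indices of weight at most $m$, with one index removed. Choose $A\subset A_0$ maximizing $|A|-4K\rk(\lambda_i)_{i\in A}$. Then $|A_0\setminus A|\le4Ke$. By (R5), the vectors $(\lambda_i)_{i\in A}$ contain $4K$ disjoint bases of their span, whose dimension we call $j$. Put $V_0=\bigcap_{i\notin A}\ker\ell_i$. By \eqref{eq:rho},
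\[
 \rk q|_{V_0}\ge\rho-2(4Ke+1)\ge36Kj+600K^2.
\]
In particular, $Q_0=Q\cap\PP(V_0)$ is geometrically integral. No $\ell_i$ with $i\in A$ vanishes on $V_0$, since some basis in $A$ omits $i$.

For $T$ large and $v\notin T$, a vector is primitive exactly when $\min_i\ord_v\ell_i(x)=0$. Moreover, the Lang--Weil estimate and Hensel's lemma give a smooth point $b_v\in Q_0(k_v)$ at which all $\ell_i$ with $i\in A$ are units. Its multiplicities are $0$ or $\infty$, so $b_v\in\CC_v$.

Choose $R\in(Q\setminus D)(k)$ in all the $W_v$ and not orthogonal to $V_0$, and fix a vector representing it. Put $V'=V_0\oplus kR$ and $Q'=Q\cap\PP(V')$. The quadric $Q'$ is geometrically integral, and is smooth at $R$ and at every $b_v$. On $V'$, let $x_0$ be the coefficient of $R$, and let $x_i=\ell_i$ for $i\in A$. Then $\ell_i=\ell_i(R)x_0$ for $i\notin A$, and these coordinates identify $V'$ with the kernel of
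\[
 L=\sum_{i\in A}(x_i-\ell_i(R)x_0)\lambda_i.
\]
Extend $q|_{V'}$ to a quadratic form in these coordinates. Its restriction to $x_0=0$ has rank at least $\rk q|_{V_0}$. The nonsingular zeros of $F(1,\cdot)$, where $F=(q,L)$, are the smooth points of $Q'$ with $x_0=1$.

Choose a finite $T'\supset T$ outside which all the $\ell_i(R)$ are units. For $v\in T'\setminus T$, let $a_v$ be a smooth $k_v$-point of $Q'\setminus D$, so close to $b_v$ that it lies in $\CC_v$. At every other place put $a_v=R$. Apply Theorem~\ref{thm:system} with $T'$ and $M$.

We obtain a point of $(Q\setminus D)(k)$ that lies in $W_v$ for $v\in T$ and in $\CC_v$ for $v\in T'\setminus T$. Outside $T'$, the $\ell_i$ with $i\in A$ are $m$-full and prime to $p$, while the other $\ell_i$ are units times $p^M$. The vector is therefore primitive at each $v\notin T'$, and the point lies in $\CC_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
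For $r\le d$ this is \cite[Theorem~1.1]{Wei}. For $r>d$, apply Theorem~\ref{thm:weights} with all $m_i=m$ and $\rho=d+2$.
\end{proof}

\begin{rmk}\label{rmk:final}
For general hyperplanes with $r>d+d/(m-1)$, the divisor $K_Q+\Delta_m$ is ample. Vojta's conjecture then implies that the Campana points are not Zariski dense \cite{AVA}. On that conjecture, the term $cd/m$ in Theorem~\ref{thm:main} has the best possible order in both $d$ and $m$.

We do not reach the whole range \eqref{eq:fano}. Our constant $c$ is very small and has not been optimized, and Theorem~\ref{thm:main} goes beyond $r=d$ only when $d>m^2/c$.
\end{rmk}

\end{document}
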